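\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{res}{Remarks}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of single-point blow-up]{A short proof of single-point blow-up
for parabolic systems with exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative, radially nonincreasing solutions of
$$u_t=\delta_1\Delta u+e^{pv},\qquad v_t=\delta_2\Delta v+e^{qu},$$
with arbitrary $\delta_1,\delta_2,p,q>0$. We give an elementary proof that, unless
they are spatially homogeneous, such solutions can blow up only at the origin.
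Souplet and Tayachi (2016) obtained this conclusion for solutions with a type~I
blow-up rate. Our proof consists in averaging the equations over small balls,
and it needs no assumption on the rate.
\end{abstract}
\maketitle

\section{Introduction}

This note deals with the blow-up set of nonnegative solutions of
\begin{equation}\label{sys}
\begin{cases}
u_t=\delta_1\Delta u+f(v), & 0<t<T,\ x\in B_R,\\
v_t=\delta_2\Delta v+g(u), & 0<t<T,\ x\in B_R.
\end{cases}
\end{equation}
Here $B_R=\{x\in\mathbb R^n;\ |x|<R\}$ with $n\ge1$ and $0<R\le\infty$, the
diffusivities $\delta_1,\delta_2$ are positive, and, for some $p,q>0$,
\begin{equation}\label{fg}
f(v)=e^{pv},\quad g(u)=e^{qu}
\qquad\hbox{or}\qquad
f(v)=e^{pv}-1,\quad g(u)=e^{qu}-1.
\end{equation}
The solutions under study are radially symmetric and nonincreasing:
\begin{equation}\label{monot}
u=u(t,\rho),\quad v=v(t,\rho)\quad\hbox{with $\rho=|x|$},\qquad
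u_\rho,\,v_\rho\le0\quad\hbox{in $(0,T)\times(0,R)$.}
\end{equation}

For scalar equations, single-point blow-up goes back to Weissler \cite{We},
Mueller and Weissler \cite{MW}, and Friedman and McLeod \cite{FM}; see \cite{QS} for
background. Friedman and Giga \cite{FG} proved it for the Dirichlet problem
associated with \eqref{sys} when $n=1$ and $\delta_1=\delta_2$.
Souplet and Tayachi \cite[Theorem~1.1]{ST} reached all dimensions and all
diffusivities, under the type~I hypothesis
\begin{equation}\label{typeI}
q\|u(t)\|_\infty,\ p\|v(t)\|_\infty\le|\log(T-t)|+C,\qquad 0<t<T,
\end{equation}
which they verified for classes of solutions that are nondecreasing in time.
By a different method, Ghoul, Nguyen and Zaag \cite{GNZ} constructed particular
solutions in $\mathbb R^n$ that blow up at one point with a prescribed profile.

Our aim is to give a short proof of the theorem of Souplet and Tayachi.
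The argument turns out not to require \eqref{typeI}, so we state the result without it.

\begin{thm}[Single-point blow-up]\label{main}
Let $\delta_1,\delta_2>0$, $0<T<\infty$, $0<R\le\infty$, and let $f,g$ be as
in \eqref{fg}. Suppose that $(u,v)$ is a nonnegative classical solution of \eqref{sys}
satisfying \eqref{monot}, and that $u_\rho$ and $v_\rho$ are not both identically zero.
Then
$$\sup_{0<t<T}\bigl(u(t,\rho)+v(t,\rho)\bigr)<\infty
\qquad\hbox{for every $\rho\in(0,R)$.}$$
\end{thm}

\begin{res}
(a) No initial or boundary conditions are involved. The theorem therefore applies
to the Dirichlet, Neumann and Cauchy problems, with either choice in \eqref{fg},
whether or not the solution is monotone in time.

(b) A type~I bound, at least away from the origin, is essential to the method of
\cite{ST}; see \cite[Remarks~1.1(c)]{ST}. To our knowledge, its removal is new.

(c) The proof also works for cyclic systems with any number of unknowns, a case
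left open in \cite[Remark~5.1(b)]{ST}. See Theorem~\ref{cyc} below.
\end{res}

\section{Outline of proof of Theorem~\ref{main}}

The earlier proofs for systems \cite{FG,So,MST,ST} follow \cite{FM} and apply the
maximum principle to functions such as $u_\rho+\eps c(\rho)F(u)$, with $F$ superlinear.
This requires a pointwise comparison between $u$ and $v$. In \cite{ST}, which
builds on the work \cite{So,MST} on power nonlinearities, the comparison comes from a
nondegeneracy criterion for blow-up points. That criterion is the main part of the
proof, and it relies on similarity variables, modified solutions and delayed smoothing
estimates in weighted spaces.

We never compare $u$ with $v$. Instead we compare $u$ with itself at different radii,
through the time integral of its source term. If $\rho_1<\rho_2<\rho_3$, then the
integral $I(t)=\int_{t_0}^te^{pv(\tau,\rho_2)}\,d\tau$ satisfies
$$u(t,\rho_3)\le C+I(t)\qquad\hbox{and}\qquad u(t,\rho_1)-u(t,\rho_2)\ge c\,I(t).$$
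The first inequality comes from averaging the equation for $u$, and the second from
averaging the equation for $\partial_{x_1}u$. Eliminating $I$ gives
$$u(t,\rho_3)\le\theta\,u(t,\rho_1)+C\qquad\hbox{for some $\theta<1$.}$$
Under \eqref{typeI} it follows that $e^{qu(t,\rho_3)}\le C(T-t)^{-\theta}$. The source
term of $v$ is thus integrable in time, and so $v$ is bounded at larger radii.
Without \eqref{typeI}, one more averaging shows that $e^{\theta qu(t,\rho_1)}$ is
integrable in time for every $\theta<1$, which is all we need.

The averaging device is Kaplan's eigenfunction method \cite{Ka}. It was used to
bound radially nonincreasing solutions away from the origin in \cite{MW},
\cite[Proposition~3.1]{MST} and \cite[Remark~5.1(a)]{ST}. The last of these bounds
is logarithmic, but with a large constant in front of the logarithm. We avoid this
loss by using the eigenfunction of a small ball. The idea of deriving single-point
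blow-up from a lower bound on $-u_\rho$ comes from \cite{FM}, and localized versions of
it appear in \cite{CM,MST,ST}. Apart from calculus, we use only interior parabolic
regularity and the strong maximum principle for the heat equation.

Section~3 contains the three averaged estimates, and Section~4 combines them.
Cyclic systems are treated in Section~5.

\section{Three estimates on local averages}

In this section $(u,v)$ is as in Theorem~\ref{main}; it is smooth by interior
regularity. Constants may depend on the solution and on the radii involved, but not
on $t$. The hypotheses are symmetric in the two components, so each estimate remains
true when $(u,q)$ and $(v,p)$ are interchanged.

\subsection{Preliminaries}
In the half-ball $H=B_R\cap\{x_1>0\}$, the functions $w=-\partial_{x_1}u$ and
$z=-\partial_{x_1}v$ are nonnegative by \eqref{monot}, and they solve
\begin{equation}\label{wz}
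w_t-\delta_1\Delta w=pe^{pv}z,\qquad z_t-\delta_2\Delta z=qe^{qu}w.
\end{equation}
One of them, say $w$, is positive at some point of $H$ at some time $t_1$.
Since $w_t-\delta_1\Delta w\ge0$, the strong maximum principle \cite[Chapter~3]{PW}
gives $w>0$ in $(t_1,T)\times H$. In this set we then have $z_t-\delta_2\Delta z>0$,
so $z$ cannot attain its minimum value $0$ there. We may thus fix, once and for all,
$t_0\in(0,T)$ such that
\begin{equation}\label{pos}
w(t_0,\cdot)>0\quad\hbox{and}\quad z(t_0,\cdot)>0\qquad\hbox{in $H$.}
\end{equation}

Given $0<r<s<R$, let $D$ be the open ball with center $(\frac{r+s}2,0,\dots,0)$ and
radius $\frac{s-r}2$. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$ in
$D$, let $\varphi>0$ be the corresponding eigenfunction with $\int_D\varphi\,dx=1$, and set
$$\av h=\int_Dh\varphi\,dx.$$
We have $\overline D\subset H$ and $r\le|x|\le s$ on $\overline D$. Hence
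\begin{equation}\label{sand}
u(t,s)\le u(t,x)\le u(t,r)\quad\hbox{on $\overline D$},\qquad
u(t,s)\le\av{u(t)}\le u(t,r),
\end{equation}
and likewise for $v$. Green's formula reads
$\av{\Delta h}=-\lambda\av h+\int_{\partial D}h\,|\partial_\nu\varphi|$, and the choice
$h=1$ shows that $\int_{\partial D}|\partial_\nu\varphi|=\lambda$. Therefore
\begin{equation}\label{green}
-\lambda\av h\le\av{\Delta h}\le\lambda\max_{\overline D}h
\qquad\hbox{for all nonnegative $h\in C^2(\overline D)$.}
\end{equation}

\subsection{The estimates}
The first lemma is our substitute for \eqref{typeI}. If \eqref{typeI} is assumed, as
in \cite{ST}, then the lemma is immediate and its proof can be skipped.

\begin{lem}[Integrability]\label{int}
For all $s\in(0,R)$ and $\theta\in(0,1)$, we have
$$\int_{t_0}^Te^{\theta qu(t,s)}\,dt<\infty.$$
\end{lem}

\begin{proof}
Take $r=s/2$, and put $\alpha=q\av u$ and $\beta=p\av v$.
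By \eqref{green} and Jensen's inequality,
$$\alpha'\ge-\delta_1\lambda\alpha+q(e^\beta-1),\qquad
\beta'\ge-\delta_2\lambda\beta+p(e^\alpha-1).$$
Adding these, we see that $y=\alpha+\beta$ and $M=\max(\alpha,\beta)$ satisfy
\begin{equation}\label{odi}
\min(p,q)\,e^M\le y'+C(1+y).
\end{equation}
Let $\eps=(1-\theta)/2$. Since $0\le y\le2M$, we have $\theta M\le M-\eps y$.
Multiplying \eqref{odi} by $e^{-\eps y}$ and integrating, we get, for $t_0<t<T$,
$$\min(p,q)\int_{t_0}^te^{\theta M}d\tau
\le\int_{t_0}^t\bigl(y'+C(1+y)\bigr)e^{-\eps y}\,d\tau
\le\frac1\eps+CT\sup_{\xi\ge0}\,(1+\xi)e^{-\eps\xi}.$$
The lemma follows, because $qu(t,s)\le\alpha(t)\le M(t)$ by \eqref{sand}.
\end{proof}

\begin{lem}[Upper bound]\label{up}
For all $0<r<s<R$, there is $C>0$ such that
$$u(t,s)\le C+\int_{t_0}^te^{pv(\tau,r)}\,d\tau,\qquad t_0\le t<T.$$
\end{lem}

\begin{proof}
By \eqref{sand} and \eqref{green}, we have
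$\av u'\le\delta_1\lambda\,u(t,r)+e^{pv(t,r)}$. The function $u(\cdot,r)$ is integrable
on $(t_0,T)$ by Lemma~\ref{int}. It remains to integrate in time and to use
$u(t,s)\le\av{u(t)}$.
\end{proof}

\begin{lem}[Gap between two radii]\label{gap}
For all $0<r<s<R$, there is $c>0$ such that
$$u(t,r)-u(t,s)\ge c\int_{t_0}^te^{pv(\tau,s)}\,d\tau,\qquad t_0\le t<T.$$
\end{lem}

\begin{proof}
Put $a=\av w\ge0$ and $b=\av z\ge0$. Averaging \eqref{wz} and using \eqref{sand} and
\eqref{green}, we find
$$a'+\delta_1\lambda a\ge pe^{pv(t,s)}\,b,\qquad b'+\delta_2\lambda b\ge0.$$
The second inequality and \eqref{pos} give $b\ge b_0:=e^{-\delta_2\lambda T}b(t_0)>0$
on $[t_0,T)$. The first one then yields
$$a(t)\ge pb_0e^{-\delta_1\lambda T}\int_{t_0}^te^{pv(\tau,s)}\,d\tau.$$
On the other hand, since $\varphi=0$ on $\partial D$, an integration by parts and
\eqref{sand} show that
\[
a(t)=\int_D\bigl(u(t,x)-u(t,s)\bigr)\,\partial_{x_1}\varphi\,dx
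\le\|\partial_{x_1}\varphi\|_{L^1(D)}\bigl(u(t,r)-u(t,s)\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix $\rho\in(0,R)$ and radii $0<\rho_1<\rho_2<\rho_3<\rho$. We apply Lemma~\ref{gap}
with $(r,s)=(\rho_1,\rho_2)$, and Lemma~\ref{up} with $(r,s)=(\rho_2,\rho_3)$.
Since $u(t,\rho_2)\ge u(t,\rho_3)$, this gives, for $t_0\le t<T$,
$$u(t,\rho_1)\ge u(t,\rho_2)+c\int_{t_0}^te^{pv(\tau,\rho_2)}\,d\tau
\ge u(t,\rho_3)+c\bigl(u(t,\rho_3)-C\bigr).$$
Hence $u(t,\rho_3)\le\theta u(t,\rho_1)+C$ with $\theta=1/(1+c)<1$, and
Lemma~\ref{int} implies
$$\int_{t_0}^Te^{qu(t,\rho_3)}\,dt
\le e^{qC}\int_{t_0}^Te^{\theta qu(t,\rho_1)}\,dt<\infty.$$
Lemma~\ref{up}, written for $v$ with $(r,s)=(\rho_3,\rho)$, now shows that
$v(\cdot,\rho)$ is bounded on $[t_0,T)$.

It is also bounded on $(0,t_0]$. Indeed, with the same $(r,s)$, we have
$\av v'\ge-\delta_2\lambda\av v$ by \eqref{green} and $g\ge0$, so that
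$v(t,\rho)\le\av{v(t)}\le e^{\delta_2\lambda T}\av{v(t_0)}$ for $0<t\le t_0$.
By symmetry, $u(\cdot,\rho)$ is bounded on $(0,T)$ as well. \qed

\section{Systems with more than two unknowns}

Let $m\ge2$ and, with indices taken modulo $m$, consider
\begin{equation}\label{msys}
\partial_tu_i=\delta_i\Delta u_i+f_i(u_{i+1})\quad\hbox{in $(0,T)\times B_R$},
\qquad i=1,\dots,m,
\end{equation}
where $\delta_i,p_i>0$ and $f_i(\xi)$ is either $e^{p_i\xi}$ or $e^{p_i\xi}-1$.

\begin{thm}\label{cyc}
Let $0<T<\infty$ and $0<R\le\infty$. Let $(u_1,\dots,u_m)$ be a classical solution of
\eqref{msys} whose components are nonnegative, radially symmetric and radially
nonincreasing, with $\partial_\rho u_j\not\equiv0$ for some $j$. Then
$\sup_{0<t<T}u_i(t,\rho)<\infty$ for all $i$ and all $\rho\in(0,R)$.
\end{thm}

\begin{proof}
The functions $w_i=-\partial_{x_1}u_i$ are nonnegative in $H$ and satisfy
$$\partial_tw_i-\delta_i\Delta w_i=p_ie^{p_iu_{i+1}}w_{i+1}.$$
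As in Section~3.1, positivity for $t>t_1$ passes from $w_j$ to $w_{j-1}$, then to
$w_{j-2}$, and so on. Thus all the $w_i$ are positive in $H$ at some time $t_0$.

The averages $\alpha_i=p_{i-1}\av{u_i}$ satisfy
$\alpha_i'\ge-\delta_i\lambda\alpha_i+p_{i-1}(e^{\alpha_{i+1}}-1)$. So \eqref{odi} holds
for $y=\sum_i\alpha_i$ and $M=\max_i\alpha_i$, with $\min_ip_i$ in place of $\min(p,q)$.
Taking $\eps=(1-\theta)/m$, we obtain Lemma~\ref{int} with $(u,q)$ replaced by
$(u_i,p_{i-1})$. The proofs of Lemmas~\ref{up} and~\ref{gap} apply with $(u,v,p)$
replaced by $(u_i,u_{i+1},p_i)$. The argument of Section~4 then shows that
$e^{p_{i-1}u_i(\cdot,\rho_3)}$ is integrable on $(t_0,T)$, and hence that
$u_{i-1}(\cdot,\rho)$ is bounded on $(0,T)$, for every $i$.
\end{proof}

\end{document}
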